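\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Hyperbolic approximate groups]{Hyperbolic approximate groups that are not quasi-isometric to groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An approximate group is a symmetric subset of a group, finitely many translates of which cover its square. Cordes, Hartnick and Toni\'c extended the theory of hyperbolic groups to these objects. They proved that every non-elementary hyperbolic approximate group of asymptotic dimension $1$ is quasi-isometric to a finitely generated group, and left the higher dimensions open.

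We show that the statement fails in every dimension $n\geq 2$. A single finitely presented group contains a continuum of pairwise non-quasi-isometric hyperbolic approximate subgroups of asymptotic dimension $n$, none of which is quasi-isometric to a finitely generated or compactly generated group. They can be chosen to be cut-and-project sets, or to be quasi-isometric to no cut-and-project set. The proof twists an amalgam by a quasi-morphism, following Machado's twisting of approximate lattices in rank one, and recovers the twist from the large-scale geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A subset $\Lambda$ of a group is an \emph{approximate subgroup} if $1\in\Lambda=\Lambda^{-1}$ and $\Lambda^2\subset\Lambda F$ for a finite set $F$. All approximate subgroups below are countable. Restricting a proper left-invariant metric of $\langle\Lambda\rangle$ makes $\Lambda$ a metric space, well defined up to coarse equivalence. Following \cite{CHT}, a proper geodesic space that is coarsely equivalent to $\Lambda$ is an \emph{apogee} of $\Lambda$. Any two apogees are quasi-isometric, and we say that $\Lambda$ is quasi-isometric to a space when its apogees are. If $\Lambda$ is a finitely generated group, its Cayley graphs are apogees. We call $\Lambda$ \emph{hyperbolic} if it has a Gromov-hyperbolic apogee.

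The basic source of approximate subgroups is the cut-and-project construction. Given a homomorphism $f:\Delta\to L$ to a locally compact group and a compact symmetric neighbourhood of the identity $W\subset L$, the set $f^{-1}(W)$ is an approximate subgroup. Approximate subgroups commensurable with such a set are called \emph{laminar} \cite{Hru}. Groups and model sets are laminar.

It is natural to ask whether hyperbolic approximate groups have any geometry beyond that of hyperbolic groups. In asymptotic dimension $1$ they do not \cite{CHT}. We prove that in all higher dimensions they do.

\begin{theorem}[Aperiodic hyperbolic geometries]\label{thm:first}
Let $n\geq2$. There is a finitely presented group containing a continuum of pairwise non-quasi-isometric, one-ended, non-elementary hyperbolic approximate subgroups of asymptotic dimension $n$, none of which is quasi-isometric to a finitely generated group or to a compactly generated locally compact group. Either of the following can be arranged in addition:
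\begin{enumerate}
\item all of them are laminar;
\item none of them is quasi-isometric to a laminar approximate group.
\end{enumerate}
\end{theorem}

Here \emph{non-elementary} means that the Gromov boundary is infinite and contains no finite orbit of $\langle\Lambda\rangle$.

\subsection{Historical background and main result}

Bj\"orklund and Hartnick proposed to study approximate groups up to quasi-isometry in \cite{BjH}, and Cordes, Hartnick and Toni\'c carried out this programme in \cite{CHT}. Much of the theory of hyperbolic groups survives. For instance, the asymptotic dimension of a hyperbolic approximate group exceeds the dimension of its boundary by one. See \cite{SY,Wea} for recent work on growth and on Patterson--Sullivan theory. It is also shown in \cite{CHT} that non-elementary hyperbolic approximate groups of asymptotic dimension $1$ are quasi-isometric to free groups. The abstract of that work singles out the remaining case.

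\begin{question}[Cordes--Hartnick--Toni\'c, \cite{CHT}]\label{q:CHT}
Is every non-elementary hyperbolic approximate group of asymptotic dimension at least $2$ quasi-isometric to a finitely generated group?
\end{question}

Approximate lattices give little help here. They can exist in nilpotent Lie groups that have no lattice \cite{BjH,MacNil}, but these groups are not hyperbolic, and a uniform approximate lattice always has the coarse geometry of its ambient group.

Our starting point is a different phenomenon. Quasi-morphisms give rise to non-laminar approximate subgroups \cite{HKP,MacClosed} and even to non-laminar approximate lattices \cite{Hru}. Machado \cite{Mac} proved that in linear groups twisting is the only mechanism of this kind: an approximate lattice lying over a rank one lattice can be twisted by a quasi-cocycle, and the bounded class of the quasi-cocycle decides whether the result is laminar. Such a twist changes the algebra of a uniform approximate lattice but not its geometry. We will play two twists against each other, so that their ratio becomes a quasi-isometry invariant. The input is the following.

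\begin{definition}\label{def:block}
A \emph{block} is a triple $(Y,H,c)$ where $Y$ is a proper geodesically complete CAT$(-1)$ space with infinite boundary, $H$ is a discrete co-compact subgroup of $\Isom(Y)$, and $c\in H$ is a hyperbolic element whose axis $\ell$ satisfies $h\ell\cap\ell=\emptyset$ for all $h\in H\setminus\langle c\rangle$. Its \emph{pattern} is $\mathcal L:=\{h\ell:h\in H\}$, and $P$ denotes the group of isometries of $Y$ that permute $\mathcal L$. The block is \emph{rigid} if:
\begin{enumerate}
\item[(R1)] the complement in $\partial Y$ of any set of at most two points is connected;
\item[(R2)] every quasi-isometry of $Y$ whose boundary map permutes the pairs $\partial\ell'$, $\ell'\in\mathcal L$, is at bounded distance from an isometry.
\end{enumerate}
A rigid block is \emph{Kazhdan} if $H$ has property (T) and $P$ is discrete.
\end{definition}

For example, a simple closed geodesic in a closed hyperbolic manifold of dimension at least $3$ defines a rigid block. Every block carries a homogeneous quasi-morphism $q:H\to\R$ with $q(c)=1$ (Lemma \ref{lem:block}).

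\begin{assumption}\label{ass}
For $i=1,2$ we are given a rigid block $(Y_i,H_i,c_i)$ and a homogeneous quasi-morphism $q_i:H_i\to\R$ with $q_i(c_i)=1$. Either the two blocks are equal, or $\partial Y_1$ and $\partial Y_2$ are not homeomorphic.
\end{assumption}

Consider the following subgroups of $H_1\times H_2$ and their amalgam:
$$V_1:=H_1\times\langle c_2\rangle,\quad V_2:=\langle c_1\rangle\times H_2,\quad E:=\langle c_1\rangle\times\langle c_2\rangle,\quad \Gamma:=V_1*_EV_2.$$
The group $\Gamma$ is finitely presented, and the inclusions define a homomorphism $(\pi_1,\pi_2):\Gamma\to H_1\times H_2$. For a real number $\alpha>1$, the \emph{slope}, set
$$\varphi_\alpha:=\alpha\,q_1\circ\pi_1-q_2\circ\pi_2,\qquad \Lambda_\alpha:=\{\gamma\in\Gamma:|\varphi_\alpha(\gamma)|\leq R\}.$$
The map $\varphi_\alpha$ is a homogeneous quasi-morphism, of defect $D$ say. We take $R\geq D+1$ large enough for $\Lambda_\alpha$ to generate $\Gamma$.

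\begin{theorem}[Main Theorem]\label{thm:main}
Under Assumption \ref{ass}, the following hold for all $\alpha,\beta>1$.
\begin{enumerate}
\item \emph{(Geometry)} $\Lambda_\alpha$ is a one-ended non-elementary hyperbolic approximate subgroup of asymptotic dimension $1+\max_i\dim\partial Y_i$.
\item \emph{(Classification)} $\Lambda_\alpha$ and $\Lambda_\beta$ are quasi-isometric if and only if $\alpha=\beta$.
\item \emph{(Aperiodicity)} If $\alpha$ is irrational, $\Lambda_\alpha$ is not quasi-isometric to any group equipped with a left-invariant metric.
\item \emph{(Laminarity)} If $q_1$ and $q_2$ are homomorphisms, $\Lambda_\alpha$ is laminar. If the first block is Kazhdan and $\alpha$ is irrational, $\Lambda_\alpha$ is not quasi-isometric to any laminar approximate group.
\end{enumerate}
\end{theorem}

\subsection{Detail of the paper}

\subsubsection{Two twists along a flat}
The set $\Lambda_\alpha\cap V_1$ consists of the pairs $(h,c_2^b)$ with $|b-\alpha q_1(h)|\leq R$. It is the thickened graph of a quasi-cocycle, as in the rank one examples of \cite{Mac}, and it has the geometry of $Y_1$. Likewise $\Lambda_\alpha\cap V_2$ has the geometry of $Y_2$. The two meet in a strip of slope $\alpha$ in $E\simeq\Z^2$. So $\Lambda_\alpha$ looks like a tree of copies of $Y_1$ and $Y_2$ glued along lines, where one period of $c_1$ faces $\alpha$ periods of $c_2$.

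The group $\Gamma$ is modelled on flip graph manifold groups \cite{KL,CK}. Quasi-morphisms on the vertex groups of such amalgams were used for another purpose in \cite{HRSS}.

\subsubsection{The slope is geometric}
The tree is visible on the boundary, as in Bowditch's work \cite{Bow}, and rigidity turns quasi-isometries into piecewise isometries. The slope is then the analogue of the stretch factors that Cashen and Martin \cite{CM} attach to two-ended splittings of groups. When it is irrational, a piecewise isometry that translates along a gluing line must shear its two sides. The powers of this map shear more and more, which a group of uniform quasi-isometries cannot do.

\subsubsection{The twist cannot be removed}
Suppose that a laminar approximate group has the same geometry as $\Lambda_\alpha$. We restrict its model to the stabiliser of a copy of $Y_1$. Property (T) forces the model to become compact, and this produces a group of uniform quasi-isometries of the forbidden kind. To use this in dimension $2$ we build a Kazhdan block on a Fuchsian building, by a variant of a construction of Caprace \cite{Cap}.

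\subsection{Outline of the paper}
After some preliminaries in \S\ref{sec:prelim}, we construct an apogee of $\Lambda_\alpha$ in \S\ref{sec:apogee} and describe its quasi-isometries in \S\ref{sec:qi}. Laminarity is treated in \S\ref{sec:laminar} and examples of blocks are given in \S\ref{sec:blocks}. The two theorems are deduced in \S\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{BH} for CAT$(-1)$ and hyperbolic geometry. A \emph{$K$-quasi-isometry} has multiplicative and additive constants $K$ and $K$-dense image. The group of quasi-isometries of $X$ modulo bounded distance is $\QI(X)$. A subset of $\QI(X)$ is \emph{uniform} if, for some $K$, all its elements are represented by $K$-quasi-isometries.

\subsection{Approximate subgroups and their apogees}
Two symmetric sets are \emph{commensurable} if each is covered by finitely many translates of the other. They are then at finite Hausdorff distance, so they have the same apogees. We recall from \cite{CHT} how $\langle\Lambda\rangle$ acts on an apogee.

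\begin{lemma}\label{lem:action}
Let $X$ be an apogee of an approximate subgroup $\Lambda$. There are quasi-isometries $F_\gamma$ of $X$, for $\gamma\in\langle\Lambda\rangle$, that define a homomorphism $\langle\Lambda\rangle\to\QI(X)$ and satisfy:
\begin{enumerate}
\item for each $m$, the maps $F_\gamma$ with $\gamma\in\Lambda^m$ have common constants;
\item for each $m$, each $x\in X$ and each bounded $B\subset X$, only finitely many $\gamma\in\Lambda^m$ satisfy $F_\gamma(x)\in B$;
\item there is $o\in X$ such that every $x\in X$ satisfies $F_\lambda(x)=o$ for some $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j:\Lambda\to X$ be a coarse equivalence with coarse inverse $j'$, and let $\pr:\langle\Lambda\rangle\to\Lambda$ be a nearest point map. Set $F_\gamma(x):=j(\pr(\gamma j'(x)))$. Since $\Lambda^{m+1}\subset\Lambda F^m$, the map $\pr$ moves the points of $\Lambda^{m+1}$ by a bounded amount. Left translations are isometries. So $F_\gamma F_{\gamma'}$ is at bounded distance from $F_{\gamma\gamma'}$, and the $F_\gamma$ with $\gamma\in\Lambda^m$ are coarse equivalences with common control functions. As $X$ is geodesic, (1) follows. Part (2) holds because balls in $\langle\Lambda\rangle$ are finite. For (3) take $o=j(1)$ and $\lambda=j'(x)^{-1}$.
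\end{proof}

When $X$ is hyperbolic, this defines the action of $\langle\Lambda\rangle$ on $\partial X$.

\subsection{Blocks and quasi-morphisms}
A map $q:H\to\R$ is a \emph{quasi-morphism} if its \emph{defect} $\sup|q(gh)-q(g)-q(h)|$ is finite. It is \emph{homogeneous} if $q(h^k)=kq(h)$ for all $h\in H$ and $k\in\Z$. In a block, we always parametrise the axis at constant speed so that $c\,\ell(s)=\ell(s+1)$.

\begin{lemma}\label{lem:block}
Let $(Y,H,c)$ be a block.
\begin{enumerate}
\item Bounded sets meet finitely many lines of $\mathcal L$. Distinct lines of $\mathcal L$ are at distance at least some $\delta>0$ and have no common endpoint.
\item If $g\in P$ satisfies $g\ell(s)=\ell(s+\tau)$ for all $s$, then $\tau\in\Q$.
\item There is a homogeneous quasi-morphism $q:H\to\R$ with $q(c)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The action of $H$ is proper and $\langle c\rangle$ is co-compact on $\ell$. This gives local finiteness and, the lines being disjoint, the constant $\delta$. In a CAT$(-1)$ space, two geodesics with a common endpoint come arbitrarily close.

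(2) Choose $r$ such that some line of $\mathcal L\setminus\{\ell\}$ is within distance $r$ of $\ell$. Each such line has a unique nearest point on $\ell$. The parameters of these points form a non-empty locally finite subset of $\R$, invariant under translation by $1$ and by $\tau$. So $\tau$ is rational.

(3) In a hyperbolic group such a quasi-morphism exists as soon as no positive power of $c$ is conjugate to its inverse \cite{EF,CF}. A conjugating element would reverse $\ell$, whereas the stabiliser of $\ell$ in $H$ is $\langle c\rangle$.
\end{proof}

\section{A negatively curved apogee}\label{sec:apogee}

Assumption \ref{ass} is in force until the end of \S\ref{sec:laminar}. Fix $\alpha>1$ and write $\varphi=\varphi_\alpha$. We view $H_1\subset V_1$ and $H_2\subset V_2$ as subgroups of $\Gamma$, which they generate.

\subsection{The twisted subset}
We have $\varphi(c_1^ac_2^b)=\alpha a-b$. Choose a representative $g_0$ of each coset in $\Gamma/E$ and set $\psi(g_0c_1^ac_2^b):=\varphi(g_0)+\alpha a-b$. For all $g\in\Gamma$ and $a,b\in\Z$,
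\begin{equation}\label{eq:psi}
|\psi(g)-\varphi(g)|\leq D,\qquad \psi(gc_1^ac_2^b)=\psi(g)+\alpha a-b.
\end{equation}
Define $S:=\psi^{-1}([0,1))$. Then $S\subset\Lambda_\alpha$, and $gc_2^{\lfloor\psi(g)\rfloor}\in S$ for every $g\in\Gamma$.

\begin{lemma}\label{lem:approx}
The set $\Lambda_\alpha$ is an approximate subgroup, at finite Hausdorff distance from $S$.
\end{lemma}

\begin{proof}
It is symmetric and contains $1$ because $\varphi$ is homogeneous. On $\Lambda_\alpha^2$ we have $|\psi|\leq 2R+2D$. Hence $S\subset\Lambda_\alpha\subset\Lambda_\alpha^2\subset SF$ for a finite set $F\subset\langle c_2\rangle$.
\end{proof}

\subsection{A tree of blocks}
Rescale $Y_1$ so that $c_1$ has translation length $\alpha$, and $Y_2$ so that $c_2$ has translation length $1$. Both spaces are now CAT$(-\kappa)$ for some $\kappa>0$.

Let $T$ be the Bass--Serre tree of $\Gamma$. Its vertices \emph{of type $i$} are the cosets $gV_i$, and its edges are the cosets $gE$. To a vertex $v$ of type $i$ we attach the \emph{piece}
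$$Y_v:=(v\times Y_i)/\!\sim,\qquad (gw,y)\sim(g,\pi_i(w)y)\ \text{ for } w\in V_i.$$
Write $[g,y]_i$ for the class of $(g,y)$. For any $g\in v$, the map $y\mapsto[g,y]_i$ identifies $Y_v$ with $Y_i$. The edges at $v$ are indexed by $V_i/E\simeq H_i/\langle c_i\rangle$, that is, by the lines of the pattern.

The space $X=X_\alpha$ is the disjoint union of the pieces, modulo the identifications
\begin{equation}\label{eq:glue}
[g,\ell_1(s)]_1=[g,\ell_2(t)]_2\quad\text{whenever}\quad t=\alpha s+\psi(g).
\end{equation}
Replacing $(g,s,t)$ by $(gc_1^ac_2^b,s-a,t-b)$ changes neither the two points nor, by \eqref{eq:psi}, the condition. So for each edge $e=gE$, the rule \eqref{eq:glue} identifies one line in each of the two adjacent pieces. This identification is an isometry by our choice of scales. We call the resulting line $\ell_e$ and give $X$ the path metric.

\begin{lemma}\label{lem:cat}
The space $X$ is proper and CAT$(-\kappa)$. Bounded sets meet finitely many pieces, and the union of the pieces over a subtree of $T$ is closed and convex.
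\end{lemma}

\begin{proof}
By Reshetnyak's gluing theorem \cite[II.11.1]{BH} and induction, the union over a finite subtree is CAT$(-\kappa)$ and is convex in any larger such union. So $X$ is CAT$(-\kappa)$ and unions over subtrees are convex.

A geodesic from $Y_v$ to $Y_w$ meets, in order, the lines $\ell_e$ for the edges $e$ between $v$ and $w$. Let $\delta>0$ be given by Lemma \ref{lem:block} for both rescaled blocks. Then
\begin{equation}\label{eq:far}
d(Y_v,Y_w)\geq\delta\,(d_T(v,w)-1).
\end{equation}
Let $B$ be a ball centred in $Y_v$. If $B$ meets $Y_w$, it meets all the lines and pieces between $Y_v$ and $Y_w$. So these vertices $w$ span a subtree, which is bounded by \eqref{eq:far} and locally finite by Lemma \ref{lem:block}. It is therefore finite, and the remaining claims follow.
\end{proof}

The lines $\ell_e$ are pairwise disjoint. A point of $\ell_e$ lies in exactly two pieces, and a point on none of these lines lies in exactly one.

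\subsection{The coarse equivalence}

\begin{proposition}\label{prop:apogee}
The space $X_\alpha$ is an apogee of $\Lambda_\alpha$.
\end{proposition}

\begin{proof}
Define $\iota_i:\Gamma\to X$ by $\iota_i(g):=[g,\ell_i(0)]_i$. By \eqref{eq:glue},
\begin{equation}\label{eq:iota}
d(\iota_1(g),\iota_2(g))=|\psi(g)|.
\end{equation}
By Lemma \ref{lem:approx} it suffices to show that $\iota_1:S\to X$ is a coarse equivalence. We use the word metric on $\Gamma$ given by a finite generating set contained in $H_1\cup H_2$.

\emph{The image is coarsely dense.} Since $\iota_1(gc_2)=\iota_1(g)$, we have $\iota_1(S)=\iota_1(\Gamma)$. This set contains an $H_1$-orbit in every piece of type $1$. Every point in a piece of type $2$ is uniformly close to a line $\ell_e$, hence to a piece of type $1$.

\emph{Close points have close images.} Let $g,g'\in S$ be joined by an edge path $g_0,\dots,g_k$ in $\Gamma$. As $\psi$ is a quasi-morphism, $|\psi(g_j)|=O(k)$ for all $j$. If $g_j^{-1}g_{j+1}\in H_i$, then $d(\iota_i(g_j),\iota_i(g_{j+1}))=O(1)$. Together with \eqref{eq:iota} this gives $d(\iota_1(g),\iota_1(g'))=O(k^2)$.

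\emph{Points with close images are close.} Fix $r>0$ and take $g,g'\in S$ with $d(\iota_1(g),\iota_1(g'))\leq r$. Let $v_0,\dots,v_k$ be the geodesic of $T$ from $gV_1$ to $g'V_1$, and let $e_1,\dots,e_k$ be its edges. By \eqref{eq:far}, $k\leq1+r/\delta$. The geodesic from $\iota_1(g)$ to $\iota_1(g')$ contains a point $x_j\in\ell_{e_j}$ for each $j$. We can choose $g_j$ in the coset $e_j$ such that
$$x_j=[g_j,\ell_1(s)]_1=[g_j,\ell_2(t)]_2\quad\text{with}\quad s,t\in[0,1).$$
Then $|\psi(g_j)|=|t-\alpha s|\leq\alpha$, and both $\iota_1(g_j)$ and $\iota_2(g_j)$ are within $\alpha$ of $x_j$.

Set $g_0:=g$ and $g_{k+1}:=g'$. For $0\leq j\leq k$, the element $w_j:=g_j^{-1}g_{j+1}$ belongs to $V_i$, where $i$ is the type of $v_j$. Its component $\pi_i(w_j)\in H_i$ moves $\ell_i(0)$ by at most $r+2\alpha$, so it lies in a finite set depending only on $r$. Moreover $|\varphi(w_j)|\leq2\alpha+3D$. On $V_1$ and $V_2$ we have, respectively,
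$$\varphi(h,c_2^b)=\alpha q_1(h)-b,\qquad \varphi(c_1^a,h)=\alpha a-q_2(h).$$
So the other component of $w_j$ lies in a finite set as well. Thus $g^{-1}g'=w_0\cdots w_k$ lies in a finite set depending only on $r$.
\end{proof}

\subsection{The boundary}
Removing an edge $e$ cuts $T$ into two subtrees. The corresponding unions of pieces $X_e^+$ and $X_e^-$ are the \emph{sides} of $e$. They are closed and convex, cover $X$ and intersect in $\ell_e$. A ray starting on $\ell_e$ stays in one side, so
\begin{equation}\label{eq:sides}
\partial X=\partial X_e^+\cup\partial X_e^-,\qquad \partial X_e^+\cap\partial X_e^-=\partial\ell_e.
\end{equation}
It follows that $\partial Y_v\cap\partial Y_w=\partial\ell_e$ if $e$ joins $v$ to $w$. If $d_T(v,w)\geq2$, this intersection lies in $\partial\ell_e\cap\partial\ell_{e'}$ for two consecutive edges $e,e'$, so it is empty by Lemma \ref{lem:block}. In particular, the pairs $\partial\ell_e$ are disjoint.

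\begin{lemma}\label{lem:dim}
The boundary $\partial X$ is connected and has topological dimension $d:=\max_i\dim\partial Y_i$.
\end{lemma}

\begin{proof}
Fix a base point $o$ and a visual metric on $\partial X$. Given $r>0$, let $Z$ be the union of the finitely many pieces that meet the ball $B(o,r)$. For each edge $e$ leaving the corresponding subtree, let $X_e^+$ be the side that does not contain $Z$. It is convex and avoids $B(o,r)$. So $\partial X_e^+$ has diameter at most $\epsilon(r)$, where $\epsilon(r)\to0$ as $r\to\infty$. A ray from $o$ either stays in $Z$ or enters one of these sides and stays there. Hence $\partial X=\partial Z\cup\bigcup_e\partial X_e^+$.

As $\partial X_e^+$ contains $\partial\ell_e$, we see that $\bigcup_v\partial Y_v$ is dense. It is connected by (R1), so $\partial X$ is connected.

The nearest point projection onto $Z$ extends continuously to a map $\partial X\to Z\cup\partial Z$. This map is the identity on $\partial Z$ and sends $\partial X_e^+$ into the arc $\ell_e\cup\partial\ell_e$. These arcs are disjoint, so the fibres have diameter at most $\epsilon(r)$. The image is covered by countably many arcs and finitely many sets $\partial Y_v$. Since $d\geq1$, it has dimension at most $d$ by the countable sum theorem. A compact metric space that maps with arbitrarily small fibres to compacta of dimension at most $d$ has dimension at most $d$; see \cite[Ch.~1]{Eng} for both facts. The reverse inequality is clear.
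\end{proof}

\section{Quasi-isometries and the slope}\label{sec:qi}

\subsection{Recognising the pieces}
Call a subset of $\partial X$ \emph{inseparable} if it is infinite and remains connected after the removal of any set of at most two points.

\begin{lemma}\label{lem:pieces}
The maximal inseparable subsets of $\partial X$ are the sets $\partial Y_v$.
\end{lemma}

\begin{proof}
These sets are inseparable by (R1), and none contains another. Let $\Omega$ be inseparable. By \eqref{eq:sides}, for each edge $e$ the set $\Omega$ lies in the boundary of exactly one side of $e$, which we now call $X_e^+$. Take a point $x$ on a geodesic joining two points of $\Omega$. By convexity, $x\in X_e^+$ for all $e$.

Let $Y_v$ be the piece containing $x$. If $x$ lies on a line $\ell_e$, we choose the one contained in $X_e^+$. Then $Y_v\subset X_e^+$ for all $e$, so $\bigcap_eX_e^+=Y_v$. The ray from $x$ to any point of $\Omega$ lies in this intersection. Hence $\Omega\subset\partial Y_v$.
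\end{proof}

\begin{proposition}[Piecewise rigidity]\label{prop:rigid}
Let $\alpha,\beta>1$ and let $F:X_\alpha\to X_\beta$ be a $K$-quasi-isometry. Then $\alpha=\beta$. Moreover, there are a type-preserving automorphism $v\mapsto Fv$ of $T$ and isometries $F_v:Y_v\to Y_{Fv}$ such that:
\begin{enumerate}
\item $F_v$ and $F$ agree on $\partial Y_v$, and $F_v(\ell_e)=\ell_{Fe}$ for every edge $e$ at $v$;
\item $d(F(y),F_v(y))\leq r(K)$ for all $v$ and all $y\in Y_v$, where $r(K)$ does not depend on $F$.
\end{enumerate}
The maps $F_v$ are determined by the boundary map of $F$.
\end{proposition}

\begin{proof}
The boundary map of $F$ is a homeomorphism. By Lemma \ref{lem:pieces} it sends each $\partial Y_v$ onto some $\partial Y_{Fv}$. Two distinct vertices are adjacent exactly when the boundaries of their pieces meet. So $v\mapsto Fv$ is an automorphism of $T$, and $\partial\ell_e$ is sent to $\partial\ell_{Fe}$. This automorphism either preserves or exchanges the types.

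Every point of a piece lies on a complete geodesic of that piece. Applying the Morse lemma to $F$ and to a quasi-inverse, we find that $F|_{Y_v}$ is at bounded distance from a quasi-isometry $Y_v\to Y_{Fv}$ that matches the patterns. By Assumption \ref{ass}, these two pieces are rescaled copies of the same block. So (R2) provides a similarity $F_v:Y_v\to Y_{Fv}$ satisfying (1). If types are preserved, its ratio is $\beta/\alpha$ when $v$ has type $1$ and $1$ when $v$ has type $2$. If types are exchanged, these ratios are $1/\alpha$ and $\beta$.

By co-compactness, each $y\in Y_v$ is uniformly close to all three sides of some ideal triangle of $Y_v$. By the Morse lemma, both $F(y)$ and $F_v(y)$ are uniformly close to all three sides of the ideal triangle spanned by the images of its vertices. Such points form a set of uniformly bounded diameter, which proves (2).

If $e$ joins $v$ to $w$, then $F_v$ and $F_w$ restrict to similarities $\ell_e\to\ell_{Fe}$ at bounded distance from each other. So their ratios are equal. Since $\alpha\beta>1$, types are preserved, $\alpha=\beta$, and all ratios equal $1$.

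Finally, consider an isometry of a piece that is trivial on the boundary. It preserves each oriented complete geodesic and fixes the projection to it of any third boundary point. So it is the identity. This proves uniqueness.
\end{proof}

Thus $\QI(X)$ acts on $T$, and each $g\in\QI(X)$ defines isometries $g_v:Y_v\to Y_{gv}$ with $(gh)_v=g_{hv}h_v$.

\begin{lemma}\label{lem:nonel}
The group $\Gamma=\langle\Lambda_\alpha\rangle$ has no finite orbit in $\partial X$.
\end{lemma}

\begin{proof}
Up to bounded distance, $\gamma\in\Gamma$ acts on $S$ by sending $s$ to the unique element of $S\cap\gamma s\langle c_2\rangle$. So it acts on $\iota_1(S)=\iota_1(\Gamma)$ by $\iota_1(g)\mapsto\iota_1(\gamma g)$. In particular $H_1$ fixes the vertex $v=V_1$ and acts on $\partial Y_v=\partial Y_1$ in the usual way. As $H_1$ is a non-elementary hyperbolic group, it has no finite orbit there.

A point $\xi\notin\partial Y_v$ lies in the boundary of the far side of a unique edge $e$ at $v$. The map $\xi\mapsto\partial\ell_e$ is $H_1$-equivariant by Proposition \ref{prop:rigid}. So the orbit of $\xi$ is infinite too.
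\end{proof}

\subsection{Irrational slopes force shearing}
The next statement is the obstruction behind parts (3) and (4) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:shear}
Suppose that $\alpha$ is irrational. Let $G$ be a uniform subgroup of $\QI(X)$, let $v$ be a vertex of type $1$ and let $B\subset X$ be bounded. Then there is $x\in Y_v$ such that $g_v(x)\notin B$ for all $g\in G$.
\end{proposition}

\begin{proof}
Suppose not. Let $e$ be an edge from $v$ to a vertex $w$. Choose points $x_k\in\ell_e$ going to infinity, and $g_k\in G$ with $(g_k)_v(x_k)\in B$. The lines $\ell_{g_ke}$ meet $B$, so there are finitely many of them. After passing to a subsequence, all the $g_k$ send $e$ to the same edge and agree on $\partial\ell_e$.

The element $g:=g_k^{-1}g_0$ then fixes $v$, $w$ and both endpoints of $\ell_e$. So $g_v$ and $g_w$ translate $\ell_e$, by signed distances $\tau_v$ and $\tau_w$ say. We have $d(g_v(x_0),x_k)\leq\operatorname{diam}B$, so we may fix $k$ such that $\tau_v\neq0$. By Lemma \ref{lem:block}(2) and our choice of scales,
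$$\tau_v\in\alpha\Q,\qquad\tau_w\in\Q.$$
Hence $\tau_v\neq\tau_w$. But all the powers of $g$ are represented by $K$-quasi-isometries for a single $K$. Proposition \ref{prop:rigid} then gives, for all $j\geq1$,
$$j\,|\tau_v-\tau_w|=d\big((g^j)_v(x_0),(g^j)_w(x_0)\big)\leq2r(K).$$
This is a contradiction.
\end{proof}

\section{A geometric obstruction to laminarity}\label{sec:laminar}

\begin{proposition}\label{prop:laminar}
Suppose that the first block is Kazhdan and that $\alpha$ is irrational. Then $X_\alpha$ is not an apogee of any laminar approximate subgroup.
\end{proposition}

\begin{proof}
Suppose that $X=X_\alpha$ is an apogee of a laminar approximate subgroup $\Lambda$. After passing to a commensurable set, we may assume that $\Lambda=f^{-1}(W)$, where $f:\Delta\to L$ is a homomorphism to a locally compact group, $W$ is a compact symmetric neighbourhood of the identity and $\Delta=\langle\Lambda\rangle$. The preimage of a compact set is covered by finitely many translates of $\Lambda$, so it lies in a power of $\Lambda$.

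The group $\Delta$ maps to $\QI(X)$ by Lemma \ref{lem:action}. Fix a vertex $v$ of type $1$, let $\Delta_v$ be its stabiliser and identify $Y_v$ with $Y_1$. Then $\rho(\gamma):=\gamma_v$ defines a homomorphism $\rho:\Delta_v\to P$, where $P$ is the discrete group attached to the first block.

\emph{Step 1: the set $\Theta_0:=\Lambda^2\cap\Delta_v$ is co-bounded on $Y_v$.} By Lemma \ref{lem:action} and Proposition \ref{prop:rigid}, there is a bounded set $B\subset X$ such that each $x\in Y_v$ satisfies $\lambda_v(x)\in B$ for some $\lambda\in\Lambda$. The piece $Y_{\lambda v}$ meets $B$, so only finitely many vertices $u=\lambda v$ occur. For each of them fix $\mu_u\in\Lambda$ with $\mu_uv=u$. Then $\mu_u^{-1}\lambda\in\Theta_0$, and $\rho(\mu_u^{-1}\lambda)$ sends $x$ into the bounded set
$$B_0:=\bigcup_u\big((\mu_u)_v\big)^{-1}(B\cap Y_u).$$
As $\Theta_0$ is symmetric, $Y_v=\rho(\Theta_0)B_0$.

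\emph{Step 2: reduction to a connected Lie group.} Let $L_0$ be the closure of $f(\Delta_v)$. By the Gleason--Yamabe theorem \cite{Tao}, $L_0$ has an open subgroup $L_1$ whose quotient $M$ by some compact normal subgroup is a connected Lie group. Set $\Delta_1:=\Delta_v\cap f^{-1}(L_1)$. The induced homomorphism $f_1:\Delta_1\to M$ has dense image, and the preimage of any compact set lies in a power of $\Lambda$.

Set $\Theta_1:=\Lambda^4\cap\Delta_1$, so that $f_1(\Theta_1)$ is relatively compact. The set $f(\Theta_0)$ meets finitely many cosets $L_1l$. Choosing a representative in $\Theta_0$ for each of them, we get a finite set $F_0$ with $\Theta_0\subset\Theta_1F_0$. Therefore
\begin{equation}\label{eq:cobounded}
Y_v=\rho(\Theta_1)B_1,\qquad\text{where } B_1:=\rho(F_0)B_0\text{ is bounded.}
\end{equation}

\emph{Step 3: $M$ is compact.} Let $N:=\Delta_1\cap\ker\rho$. The group $P$ acts properly discontinuously, so \eqref{eq:cobounded} shows that finitely many right translates of $\rho(\Theta_1)$ cover $P$. Hence $\rho(\Delta_1)$ has finite index in $P$, and $\Delta_1=\Theta_1F_1N$ for a finite set $F_1\subset\Delta_1$. The co-compact group $H_1$ also has finite index in $P$. So $\Delta_1/N\simeq\rho(\Delta_1)$ has property (T), and its abelianisation is finite.

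Fix $y\in Y_v$ and $m\geq1$. By Proposition \ref{prop:rigid}, the points $F_\gamma(y)$ with $\gamma\in N\cap\Lambda^m$ stay at bounded distance from $y$. So $N\cap\Lambda^m$ is finite by Lemma \ref{lem:action}(2). It follows that $f_1(N)$ is discrete in $M$. It is normalised by a dense subgroup, hence normal.

The relatively compact set $f_1(\Theta_1F_1)$ has dense image in $\overline M:=M/f_1(N)$. So $\overline M$ is a compact connected Lie group containing a dense homomorphic image of $\Delta_1/N$. The torus $\overline M/[\overline M,\overline M]$ therefore has a finite dense subgroup and is trivial. Thus $\overline M$ is semi-simple, and its fundamental group is finite by Weyl's theorem. Its connected cover $M$ is compact.

\emph{Conclusion.} By Step 3, the whole group $\Delta_1=f_1^{-1}(M)$ lies in a power of $\Lambda$. Its image in $\QI(X)$ is then a uniform subgroup. By \eqref{eq:cobounded} it moves every point of $Y_v$ into $B_1$, which contradicts Proposition \ref{prop:shear}.
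\end{proof}

\section{Rigid blocks in every dimension}\label{sec:blocks}

We use two rigidity theorems. A \emph{Fuchsian building} is a thick locally finite building whose apartments are hyperbolic planes tiled by a compact Coxeter polygon. It is a proper geodesically complete CAT$(-1)$ space.

\begin{theorem}[Schwartz, \cite{Sch}]\label{thm:schwartz}
Let $n\geq3$ and let $\mathcal L$ be the set of lifts to $\mathbb H^n$ of a closed geodesic in a closed hyperbolic $n$-manifold. A quasi-isometry of $\mathbb H^n$ that permutes the pairs of endpoints of the lines of $\mathcal L$ is at bounded distance from an isometry.
\end{theorem}

\begin{theorem}[Bourdon--Pajot \cite{BP}, Xie \cite{Xie}]\label{thm:xie}
If a Fuchsian building admits a co-compact lattice, each of its quasi-isometries is at bounded distance from an isometry.
\end{theorem}

\subsection{Blocks with homomorphisms}

\begin{proposition}\label{prop:hom}
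For every $n\geq2$ there are a rigid block $(Y,H,c)$ with $\dim\partial Y=n-1$ and a homomorphism $q:H\to\Q$ with $q(c)=1$.
\end{proposition}

\begin{proof}
We first choose $Y$, a torsion-free co-compact lattice $H$ and a non-zero homomorphism $\chi:H\to\Z$. For $n\geq3$ take $Y=\mathbb H^n$; a suitable $H$ exists by \cite{Mil}. For $n=2$ take Bourdon's right-angled Fuchsian building \cite{Bou}, on whose chambers the group
$$\langle s_j,\ j\in\Z/5\mid s_j^3,\ [s_j,s_{j+1}]\rangle$$
acts simply transitively. Its boundary is a Menger curve. The commutator subgroup $H$ of this group is torsion-free of finite index. Killing $s_2,s_4,s_5$ maps $H$ onto the commutator subgroup of $\Z/3*\Z/3$, which is free and non-trivial. This provides $\chi$.

Among the elements with $\chi\neq0$, let $c$ have minimal translation length, and let $\ell$ be its axis. Suppose that $h\ell(s)=\ell(t)$ with $h\in H\setminus\langle c\rangle$. Multiplying $h$ by a power of $c$, we may assume that $0\leq t-s<1$. The action is free, so $t\neq s$. Now $h$ sends $\ell(s)$ to $\ell(t)$, and $ch^{-1}$ sends $\ell(t)$ to $\ell(s+1)$. Both elements have smaller translation length than $c$. So $\chi$ vanishes on both, and $\chi(c)=0$, which is absurd. Hence $(Y,H,c)$ is a block.

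No finite set separates a Menger curve or a sphere of dimension at least $2$, so (R1) holds. Theorems \ref{thm:schwartz} and \ref{thm:xie} give (R2). Take $q=\chi/\chi(c)$.
\end{proof}

\subsection{A two-dimensional Kazhdan block}
Caprace \cite{Cap} constructed a Kazhdan group acting properly and co-compactly on a hyperbolic triangle building of type $(3,4,4)$. We give a construction of the same kind with two more features: a simple closed geodesic, and a discrete isometry group.

\begin{proposition}\label{prop:kazhdan}
There is a Kazhdan block $(Y,H,c)$ with $\dim\partial Y=1$.
\end{proposition}

\begin{proof}
Let $p$ be a large prime and set $m:=p+1$.

\emph{Two generalised polygons.} Let $\mathcal Q$ be the generalised quadrangle attached to a symplectic form $\omega$ on $\mathbb F_p^4$. Its points are the one-dimensional subspaces and its lines are the Lagrangian planes. Its collineations are induced by similitudes of $\omega$. The $m$ lines through a point $x$ form the projective line $\mathbf P(x^\perp/x)$. We need the following fact.
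\begin{itemize}
\item[$(*)$] A collineation of $\mathcal Q$ that fixes all points of a line $U$ and all lines meeting $U$ is trivial.
\end{itemize}
To see this, let $U'$ be a Lagrangian complement of $U$. The collineation is induced by a map $g(x+y)=x+\sigma y+\lambda y$ for $x\in U$ and $y\in U'$, where $\lambda$ is a scalar, $\sigma:U'\to U$ is linear, and the form $\omega(\sigma y,y')$ is symmetric. Every vector $z$ lies in a Lagrangian plane that meets $U$ non-trivially, so $\omega(gz,z)=0$. This reads $(1-\lambda)\omega(x,y)+\omega(\sigma y,y)=0$ for all $x,y$. As $p$ is odd, $\lambda=1$ and $\sigma=0$.

Let $\Pi$ be the incidence graph of the projective plane over $\mathbb F_p$. A Singer group $\Sigma\simeq\mathbb F_{p^3}^\times/\mathbb F_p^\times$ acts simply transitively on its points and on its lines. So the graph $\Sigma\backslash\Pi$ has two vertices joined by $m$ edges. Each of the two vertices gives this set of edges the structure of a projective line.

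For each point $x$ of $\mathcal Q$, choose a bijection between the lines through $x$ and the edges of $\Sigma\backslash\Pi$. Three copies of $\PGL_2(\mathbb F_p)$ then act on the same $m$-element set. We require that:
\begin{itemize}
\item[$(**)$] the copy coming from $\mathbf P(x^\perp/x)$ intersects each of the other two trivially.
\end{itemize}
This is possible. A non-trivial element of $\PGL_2(\mathbb F_p)$ has at most two fixed points, hence at most $m/2+1$ cycles, so its centraliser in the symmetric group has order at most $2^m(m/2+1)!$. Thus at most $2m^6\,2^m(m/2+1)!$ bijections violate $(**)$. This is less than $m!$ for $p$ large.

\emph{The building.} For each flag $(x,U)$ of $\mathcal Q$ take a hyperbolic triangle with vertices $A,B,O$ and respective angles $\pi/4,\pi/4,\pi/3$. Identify the sides $AB$ of the triangles with the same $U$. Identify the sides $AO$, and likewise the sides $BO$, of the triangles with the same $x$. The resulting complex has vertices $A$, $B$, and one vertex $O_x$ for each $x$. The links of $A$ and $B$ are the incidence graph of $\mathcal Q$. Our bijections identify the link of $O_x$ with $\Sigma\backslash\Pi$. We make the complex an orbihedron by modelling a neighbourhood of $O_x$ on the cone over $\Pi$ with its action of $\Sigma$. All other local groups are trivial.

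The developed links have girth $8\cdot\pi/4=6\cdot\pi/3=2\pi$. So the orbihedron is negatively curved, hence developable \cite[III.$\mathcal C$.4.17]{BH}. It is the quotient of a CAT$(-1)$ triangle complex $Y$ by a discrete co-compact group $H$, which acts freely away from the lifts of the $O_x$. Since $Y$ is simply connected and its links are generalised polygons, it is a Fuchsian building \cite[\S2]{GP}. In particular (R2) holds for any pattern, by Theorem \ref{thm:xie}.

\emph{Property (T) and the boundary.} The smallest positive eigenvalue of the normalised Laplacian of a link is $1-\sqrt{2p}/(p+1)$ or $1-\sqrt p/(p+1)$ \cite{FH}. Both exceed $1/2$ for $p\geq7$. So $H$ has property (T) by the spectral criterion of \cite{Zuk,BS}. In particular $H$ does not split and is not virtually Fuchsian. By Stallings' theorem and \cite{Bow}, $\partial Y$ is connected, locally connected and has no local cut point. This implies (R1). As $Y$ has dimension $2$, its boundary has dimension $1$ \cite{BM}.

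\emph{The element $c$.} Take two disjoint lines $U,U'$ of $\mathcal Q$. They are at distance $4\cdot\pi/4=\pi$ in the links of $A$ and of $B$. So the two corresponding edges from $A$ to $B$ form an embedded closed local geodesic that avoids the $O_x$. Its preimage in $Y$ is a disjoint union of geodesic lines. The stabiliser of one of them is infinite cyclic, and a generator $c$ makes $(Y,H,c)$ a rigid block.

\emph{Discreteness.} Isometries of $Y$ preserve its cell structure, by thickness. So it suffices to show that an isometry $g$ fixing pointwise the star of a lift $A'$ of $A$ is trivial. Let $B'$ be a lift of $B$ adjacent to $A'$. Then $g$ fixes every triangle $A'B'O'$. It permutes the $m$ triangles that contain such an edge $B'O'$, and it preserves the projective structures that the links of $B'$ and of $O'$ put on this set. By $(**)$ it fixes all these triangles. In the link of $B'$, this says that $g$ fixes all points of a line and all lines meeting it. By $(*)$, $g$ fixes the star of $B'$.

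The same argument applies with $A$ and $B$ exchanged. The lifts of the edges $AB$ form a connected graph, and the stars of its vertices cover $Y$. So $g=1$. Hence $\Isom(Y)$ is discrete, and so is $P$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) By Lemmas \ref{lem:approx} and \ref{lem:cat} and Proposition \ref{prop:apogee}, $\Lambda_\alpha$ is a hyperbolic approximate subgroup. It is one-ended by Lemma \ref{lem:dim} and non-elementary by Lemma \ref{lem:nonel}. The asymptotic dimension of a hyperbolic approximate group is one more than the topological dimension of its boundary \cite{CHT}, and Lemma \ref{lem:dim} computes the latter.

(2) This is contained in Proposition \ref{prop:rigid}.

(3) Let $G$ be a group with a left-invariant metric and $j:G\to X_\alpha$ a quasi-isometry, with quasi-inverse $j'$. The maps $F_g:x\mapsto j(gj'(x))$ are $K$-quasi-isometries for a single $K$, and their classes form a uniform subgroup of $\QI(X_\alpha)$. Let $v$ have type $1$. Given $x\in Y_v$, the element $g=j'(x)^{-1}$ satisfies $F_g(x)=j(1)$. So $(F_g)_v(x)$ lies within $r(K)$ of $j(1)$. This contradicts Proposition \ref{prop:shear}.

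(4) If $q_1$ and $q_2$ are homomorphisms, then so is $\varphi_\alpha$, and $\Lambda_\alpha=\varphi_\alpha^{-1}([-R,R])$ is laminar. The second claim is Proposition \ref{prop:laminar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
For (1), take both blocks and both maps $q_i$ from Proposition \ref{prop:hom}. For (2), take the first block from Proposition \ref{prop:kazhdan}. If $n=2$, let the second block be the same. If $n\geq3$, take it from Proposition \ref{prop:hom}, so that the two boundaries have different dimensions. Choose $q_1,q_2$ by Lemma \ref{lem:block}.

In each case Assumption \ref{ass} holds and $\max_i\dim\partial Y_i=n-1$. The group $\Gamma$ does not depend on $\alpha$. By Theorem \ref{thm:main}, its subsets $\Lambda_\alpha$ with $\alpha>1$ irrational have the required properties.
\end{proof}

\section{Remarks and consequences}

\emph{Rational slopes.} Take the blocks and homomorphisms of Proposition \ref{prop:hom}. If $\alpha$ is rational, $\varphi_\alpha$ has cyclic image and $\Lambda_\alpha$ is a finite union of cosets of $\ker\varphi_\alpha$. This kernel is then a hyperbolic group. So irrationality cannot be dropped from Theorem \ref{thm:main}(3), and the laminar examples interpolate between the fibres of the maps $\Gamma\to\Z$ obtained in this way.

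\emph{The external metric.} One can also equip $\Lambda_\alpha$ with the restriction of a word metric of $\Gamma$, which gives the external quasi-isometry type of \cite{CHT}. Question \ref{q:CHT} has a negative answer for this metric too. Indeed, a quasi-isometry to a finitely generated group would give a coarse equivalence between $X_\alpha$ and a Cayley graph. A coarse equivalence between geodesic spaces is a quasi-isometry.

\emph{Approximate lattices.} By Theorem \ref{thm:main}(3), the examples with irrational slope are not quasi-isometric to uniform approximate lattices of compactly generated locally compact groups. Our method therefore leaves a narrower question open: if a hyperbolic locally compact group contains a uniform approximate lattice, must it be quasi-isometric to a finitely generated group?

\begin{thebibliography}{99}

\bibitem{BS} W. Ballmann and J. \'Swi\c{a}tkowski, \emph{On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes}, Geom. Funct. Anal. 7 (1997).

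\bibitem{BM} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991).

\bibitem{BjH} M. Bj\"orklund and T. Hartnick, \emph{Approximate lattices}, Duke Math. J. 167 (2018).

\bibitem{Bou} M. Bourdon, \emph{Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow}, Geom. Funct. Anal. 7 (1997).

\bibitem{BP} M. Bourdon and H. Pajot, \emph{Rigidity of quasi-isometries for some hyperbolic buildings}, Comment. Math. Helv. 75 (2000).

\bibitem{Bow} B. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998).

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CF} D. Calegari and K. Fujiwara, \emph{Stable commutator length in word-hyperbolic groups}, Groups Geom. Dyn. 4 (2010).

\bibitem{Cap} P.-E. Caprace, \emph{A sixteen-relator presentation of an infinite hyperbolic Kazhdan group}, Enseign. Math. 64 (2018).

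\bibitem{CM} C. Cashen and A. Martin, \emph{Quasi-isometries between groups with two-ended splittings}, Math. Proc. Cambridge Philos. Soc. 162 (2017).

\bibitem{CHT} M. Cordes, T. Hartnick and V. Toni\'c, \emph{Foundations of geometric approximate group theory}, with an appendix by S. Machado, arXiv:2012.15303.

\bibitem{CK} C. Croke and B. Kleiner, \emph{The geodesic flow of a nonpositively curved graph manifold}, Geom. Funct. Anal. 12 (2002).

\bibitem{Eng} R. Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{EF} D. Epstein and K. Fujiwara, \emph{The second bounded cohomology of word-hyperbolic groups}, Topology 36 (1997).

\bibitem{FH} W. Feit and G. Higman, \emph{The nonexistence of certain generalized polygons}, J. Algebra 1 (1964).

\bibitem{GP} D. Gaboriau and F. Paulin, \emph{Sur les immeubles hyperboliques}, Geom. Dedicata 88 (2001).

\bibitem{HRSS} M. Hagen, J. Russell, A. Sisto and D. Spriano, \emph{Equivariant hierarchically hyperbolic structures for 3-manifold groups via quasimorphisms}, arXiv preprint, 2022.

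\bibitem{Hru} E. Hrushovski, \emph{Beyond the Lascar group}, arXiv:2011.12009.

\bibitem{HKP} E. Hrushovski, K. Krupi\'nski and A. Pillay, \emph{Amenability, connected components, and definable actions}, Selecta Math. 28 (2022).

\bibitem{KL} M. Kapovich and B. Leeb, \emph{3-manifold groups and nonpositive curvature}, Geom. Funct. Anal. 8 (1998).

\bibitem{MacNil} S. Machado, \emph{Approximate lattices and Meyer sets in nilpotent Lie groups}, Discrete Anal. (2020).

\bibitem{MacClosed} S. Machado, \emph{Closed approximate subgroups: compactness, amenability and approximate lattices}, arXiv:2011.01829.

\bibitem{Mac} S. Machado, \emph{The structure of approximate lattices in linear groups}, arXiv preprint, June 2023.

\bibitem{Mil} J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976).

\bibitem{SY} M. Saks and G. Yehuda, \emph{Growth of approximate groups in hyperbolic groups}, arXiv:2606.13632.

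\bibitem{Sch} R. E. Schwartz, \emph{Symmetric patterns of geodesics and automorphisms of surface groups}, Invent. Math. 128 (1997).

\bibitem{Tao} T. Tao, \emph{Hilbert's fifth problem and related topics}, Grad. Stud. Math. 153, Amer. Math. Soc., 2014.

\bibitem{Wea} I. Weaver, \emph{Patterson--Sullivan theory for approximate groups}, arXiv:2611.32836.

\bibitem{Xie} X. Xie, \emph{Quasi-isometric rigidity of Fuchsian buildings}, Topology 45 (2006).

\bibitem{Zuk} A. \.Zuk, \emph{La propri\'et\'e (T) de Kazhdan pour les groupes agissant sur les poly\`edres}, C. R. Acad. Sci. Paris S\'er. I Math. 323 (1996).

\end{thebibliography}

\end{document}
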